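\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Nr}{\mathrm{Nr}}
\newcommand{\Fl}{\overline{\mathbf{F}}_\ell}
\newcommand{\Ql}{\overline{\mathbf{Q}}_\ell}
\newcommand{\Gb}{\overline{G}}
\newcommand{\one}{\mathbf{1}}

\title{The Tunnell--Saito--Prasad dichotomy\\ for $\ell$-modular representations of $\GL_2$}
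\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a $p$-adic field, $D$ the quaternion division algebra over $F$, and $\ell\neq p$ a prime. For complex generic representations, theorems of Tunnell, Saito and Prasad say that a toric period, or an invariant trilinear form, is unique and exists on exactly one of $\GL_2(F)$ and $D^\times$. We compute all of these multiplicities for representations over $\Fl$, with no further restriction on $p$ or $\ell$. A period always exists on at least one of the two groups. We list the cases in which it exists on both, and those in which uniqueness fails. The proof compares modular and $\ell$-adic periods through the homology of a cyclic $\ell$-subgroup of a non-split torus.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $F/\mathbf{Q}_p$ be a finite extension with residue field $k$ of cardinality $q$. Put $G:=\GL_2(F)$ and let $D$ be the quaternion division algebra over $F$. Let $\pi_1,\pi_2,\pi_3$ be irreducible generic complex representations of $G$ whose central characters have trivial product, and let $\pi_i^D$ be their Jacquet--Langlands transfers, taken to be zero for principal series. Prasad \cite{Pra90,Pra07} proved that
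\begin{equation}\label{eq: dichotomy}
\dim\Hom_G(\pi_1\otimes\pi_2\otimes\pi_3,\one)+\dim\Hom_{D^\times}(\pi_1^D\otimes\pi_2^D\otimes\pi_3^D,\one)=1,
\end{equation}
and that the triple product root number decides which term is non-zero. Tunnell \cite{Tun83} and Saito \cite{Sai93} proved the corresponding statement for periods along $E^\times$, where $E/F$ is a quadratic extension. These are the first two cases of the local Gross--Prasad conjecture.

The study of congruences between periods leads to the same questions over $\Fl$, for $\ell\neq p$. The difficult primes are the non-banal ones, namely the divisors of $q^2-1$. For them compact groups can have volume zero, cuspidal representations need not be projective, and congruent representations can have opposite root numbers.

Several pieces of the answer are known. S\'echerre and Venketasubramanian \cite[\S 3]{SV} treated the split torus and found that multiplicity two occurs when $\ell\mid q-1$. The Rankin--Selberg integrals of Kurinczuk and Matringe \cite{KM17} produce trilinear forms when one representation is a principal series. Zhang \cite[Corollary 5.6]{Zha} proved that trilinear forms on $D^\times$ are unique in every characteristic. Galois periods modulo $\ell$ are studied in \cite{CLL,KMS}, and toric and trilinear periods modulo $p$ in \cite{CW,LWY}. To our knowledge, neither the trilinear multiplicities for $G$ nor the dichotomy \eqref{eq: dichotomy} has been determined at the non-banal primes.

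\subsection{New results}
Fix a square root of $q$ in $\overline{\mathbf{Z}}_\ell$, and write $\nu$ for the absolute value of $F$. An irreducible generic $\Fl$-representation of $G$ is of one of three kinds.
\begin{enumerate}
\item A \emph{principal series} $\alpha\times\beta$, with $\alpha\beta^{-1}\neq\nu^{\pm1}$. Its support is $\{\alpha,\beta\}$. It has no transfer to $D^\times$.
\item A \emph{special} representation $\St(\chi)$, the generic constituent of $\chi\nu^{-1/2}\times\chi\nu^{1/2}$. Its support is $\{\chi\nu^{-1/2},\chi\nu^{1/2}\}$, and it is cuspidal exactly when $\ell\mid q+1$. The transfers of a special $\pi$ are the characters $\chi\circ\mathrm{Nrd}$ with $\pi\simeq\St(\chi)$.
\item A \emph{supercuspidal} representation $\pi$. It has a single transfer $\pi^D$. We write $\pi=\pi(E,\theta)$ if its Langlands parameter is induced from a character $\theta$ of a quadratic extension $E$.
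\end{enumerate}
For a quadratic extension $E/F$, let $c_E$ be the order of the Sylow $\ell$-subgroup of $E^\times/F^\times$, and put $\kappa_E:=\nu^{1/2}\circ\Nr_{E/F}$. We write $E_0$ for the unramified quadratic extension and $c:=c_{E_0}$, so that $c$ is the $\ell$-part of $q+1$. For ramified $E$ we have $c_E=2$ if $\ell=2$, and $c_E=1$ otherwise.

Given $\Pi=\pi_1\otimes\pi_2\otimes\pi_3$, put $m(\Pi):=\dim\Hom_G(\Pi,\one)$. Let $m^D(\Pi)$ be the largest dimension of the space of $D^\times$-invariant forms on a product of transfers of the $\pi_i$, and zero if some $\pi_i$ has no transfer.

\begin{theorem}\label{thm: intro A}
Let $\ell\neq p$ be any prime. Let $\pi_1,\pi_2,\pi_3$ be irreducible generic $\Fl$-representations of $G$ whose central characters have trivial product.
\begin{enumerate}
\item We have $m^D(\Pi)\leq1$ and $m(\Pi)\leq2$. Moreover $m(\Pi)=2$ if and only if $\ell\mid q-1$, no $\pi_i$ is cuspidal, some $\pi_i$ is a principal series, and $\alpha_1\alpha_2\alpha_3=\nu^{1/2}$ for some characters $\alpha_i$ in the supports of the $\pi_i$.
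\item At least one of $m(\Pi)$ and $m^D(\Pi)$ is non-zero. Both are non-zero if and only if, after reordering, one of the following holds.
\begin{enumerate}
\item[(a)] $\pi_i=\pi(E,\theta_i)$ is supercuspidal for each $i$, with $c_E>1$ and $\theta_1\theta_2\theta_3=\kappa_E$.
\item[(b)] $\Pi=\tau\otimes\tau^\vee\chi^{-1}\otimes\St(\chi)$, where $\tau=\pi(E_0,\theta)$ is supercuspidal, and $c\geq3$.
\item[(c)] $\pi_i=\St(\chi_i)$ with $\chi_1\chi_2\chi_3=1$, and either $c\geq4$, or $\ell$ is odd and divides $q-1$.
\end{enumerate}
\item If some $\pi_i$ is not supercuspidal, then $m^D(\Pi)=1$ if and only if, after reordering,
\begin{equation}\label{eq: star}\tag{$*$}
\Pi=\tau\otimes\tau^\vee\chi^{-1}\otimes\St(\chi)\quad\text{with $\tau$ special or supercuspidal.}
\end{equation}
\item If every $\pi_i$ is supercuspidal, then $m(\Pi)=1$ if and only if some $\ell$-adic lift of $\Pi$ has root number $1$, and $m^D(\Pi)=1$ if and only if some $\ell$-adic lift has root number $-1$.
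\end{enumerate}
\end{theorem}

These statements determine both multiplicities in every case. A non-generic irreducible representation of $G$ is a character, so the triples not covered by the theorem are settled by Schur's lemma.

Our second result concerns toric periods. Let $E/F$ be a quadratic field extension, embedded in $M_2(F)$ and in $D$, and let $\chi$ be a character of $E^\times$ extending the central character of $\pi$. Put $m(\pi,\chi):=\dim\Hom_{E^\times}(\pi,\chi)$, and define $m^D(\pi,\chi)$ through the transfers of $\pi$ as above.

\begin{theorem}\label{thm: intro B}
Let $\ell\neq p$ be any prime and $\pi$ an irreducible generic $\Fl$-representation of $G$. Then $m(\pi,\chi)$ and $m^D(\pi,\chi)$ are at most $1$, and at least one of them is non-zero. Both are non-zero if and only if one of the following holds.
\begin{enumerate}
\item[(a)] $\pi=\pi(E,\theta)$ is supercuspidal, $c_E>1$, and $\chi\kappa_E$ is $\theta$ or its Galois conjugate.
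\item[(b)] $\pi=\St(\mu)$, $\chi=\mu\circ\Nr_{E/F}$, and $c_E\geq3$.
\end{enumerate}
If $\pi$ is supercuspidal, then $m(\pi,\chi)=1$ \emph{(}resp.\ $m^D(\pi,\chi)=1$\emph{)} if and only if some $\ell$-adic lift of $(\pi,\chi)$ has Tunnell--Saito sign $1$ \emph{(}resp.\ $-1$\emph{)}.
\end{theorem}

The exceptions have two sources. When $\ell\mid q-1$, the units of $F$ have volume zero, so a divergent integral of Kirillov functions becomes a finite sum and yields an additional form. This disappearance of poles was observed in \cite{Min12,KM17,SV}. When $\ell\mid q+1$, the integral coinvariants of a cuspidal triple can have torsion. We bound this torsion by the first homology of a non-split torus. The proof of Theorem \ref{thm: intro B} shows that the restriction of a supercuspidal representation to such a torus is projective apart from at most two explicit summands, and this makes the homology computable.

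\subsection{Future remarks}
We do not treat the twisted trilinear forms attached to non-split cubic algebras, nor Gross--Prasad pairs of higher rank. Our method uses that $E^\times/F^\times$ has a cyclic Sylow $\ell$-subgroup. In higher rank, the primes for which the relevant tori have this property seem the natural place to begin.

\setcounter{tocdepth}{2}
\tableofcontents

\section{Preliminaries}
We put $R:=\Fl$. All representations are smooth, and they have coefficients in $R$ unless they are called $\ell$-adic or carry a tilde. We identify $\Ql$ with $\mathbf{C}$ so that $q^{1/2}>0$. Congruences between integers are taken modulo $\ell$. Note that $q\not\equiv-1$ forces $\ell$ to be odd, and that $\ell=2$ forces $p$ to be odd.

We write $\mathcal{O}$ for the ring of integers of $F$, $\varpi$ for a uniformizer, $Z\simeq F^\times$ for the centre of $G$ or $D^\times$, and $\Gb:=G/Z$. Central characters are denoted by $\omega$, and $H_i(\Gb,-)$ are the derived functors of coinvariants on smooth representations.

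\subsection{Representations of $\GL_2(F)$ and $D^\times$}\label{sec: reps}
We use the following known results.

\begin{enumerate}
\item[(F1)] (\cite{Vig89a}.) Let $I:=C^\infty(\mathbf{P}^1(F))=\nu^{-1/2}\times\nu^{1/2}$ and $\St:=\St(1)$. If $q\not\equiv-1$, then $I/\one=\St$, and if in addition $q\equiv1$, then $I=\one\oplus\St$. If $q\equiv-1$, then $\St\simeq\St(\nu)$ is cuspidal and there is an exact sequence $0\to\St\to I/\one\to\nu\circ\det\to0$.

\item[(F2)] (\cite[Chapter III]{Vig96}, \cite{Vig01}.) An integral cuspidal $\ell$-adic representation of $G$ has irreducible cuspidal reduction, and every irreducible cuspidal $R$-representation arises in this way. The semisimple Langlands correspondence commutes with reduction, and it matches supercuspidal representations with irreducible parameters.

\item[(F3)] (\cite{Vig89b}, \cite{Dat12}.) Let $\tilde\pi$ be an integral $\ell$-adic discrete series representation. If its reduction $\pi$ is supercuspidal, then the reduction $\pi^D$ of $\tilde\pi^D$ is irreducible of dimension greater than one, and $\pi$ and $\pi^D$ determine each other. Otherwise the reduction of $\tilde\pi^D$ consists of characters.

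\item[(F4)] (\cite[\S 3.2]{EH14}.) Irreducible representations of $G$ with different supercuspidal supports have no non-split extensions. This applies to any two non-isomorphic irreducible cuspidal representations.

\item[(F5)] (\cite{BH06}.) A cuspidal $\ell$-adic representation is compactly induced from the stabilizer $K$ of a vertex, or of the midpoint of an edge, of the tree of $G$. In the first case its parameter is induced from $E_0$. If $p$ is odd, the parameter is always induced from some $E$. The representation is then either a twist of a level zero representation, with $E=E_0$, or induced from a subgroup $E^\times U\subseteq K$, where $U$ is an open pro-$p$ group normalized by $E^\times$.
\end{enumerate}

By a \emph{lift} of a product of cuspidal representations we mean a product of integral cuspidal lifts whose central characters have trivial product. Such a lift exists as soon as one factor is supercuspidal, and the lifts of the other factors may be prescribed. Indeed, the central character of the supercuspidal factor can be adjusted by a twist if $\ell$ is odd, and by changing the lift of $\theta$ in $\pi(E,\theta)$ if $\ell=2$.

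Let $\zeta$ be the unramified quadratic $\ell$-adic character of $E_0^\times$. We write $\sigma$ for the non-trivial automorphism of any quadratic extension. Suppose that $q\equiv-1$. Then $\zeta$ reduces to $\kappa_{E_0}$, whose induction has constituents $\nu^{\pm1/2}$. Hence by (F2)
\begin{equation}\label{eq: lift of St}
\pi(E_0,\zeta\beta)\ \text{lifts}\ \St\quad\text{whenever $\beta$ has $\ell$-power order and $\beta\neq\beta^\sigma$.}
\end{equation}

\subsection{Non-split tori}
Let $T=E^\times$. The Sylow $\ell$-subgroup $C=C_E$ of the compact group $T/Z$ is a cyclic direct factor of order $c_E$. We regard the group $\widehat C$ of its $\ell$-adic characters as a group of tame characters of $T$. If $c_E>1$, then $\kappa_E^2=1$. For $0\leq d\leq c_E$, let $\mathsf{J}_d$ be the cyclic $R[C]$-module of dimension $d$. It is projective exactly when $d\in\{0,c_E\}$.

A representation $X$ of $T$ on which $Z$ acts by $\omega$ is the direct sum of its generalized eigenspaces $X[\chi]$, where $\chi$ runs over the characters of $T$ extending $\omega$. After twisting by $\chi^{-1}$, each $X[\chi]$ is an $R[C]$-module. If a lift $\tilde\omega$ is fixed, the lifts of $\chi$ extending $\tilde\omega$ form a single orbit of $\widehat C$.

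\subsection{Root numbers}
All $\epsilon$-factors are evaluated at $1/2$. If $\tilde\pi$ and $\tilde\pi_i$ have parameters $\tilde\varphi$ and $\tilde\varphi_i$, and $\eta_E$ is the quadratic character attached to $E$, we put
$$\epsilon(\tilde\pi,\tilde\chi):=(\tilde\omega\eta_E)(-1)\,\epsilon(\tilde\varphi\otimes\Ind_E^F\tilde\chi^{-1}),\qquad
\epsilon(\tilde\Pi):=\epsilon(\tilde\varphi_1\otimes\tilde\varphi_2\otimes\tilde\varphi_3).$$

\begin{thm}[\cite{Tun83,Sai93,Pra90,Pra07}]\label{thm: char 0}
For irreducible generic $\ell$-adic representations, in both the toric and the trilinear setting, $(m,m^D)=(1,0)$ if the sign $\epsilon$ is $1$, and $(m,m^D)=(0,1)$ if it is $-1$.
\end{thm}

Fix a non-trivial character $\psi$ of $F$ and an element $\delta\in E^\times$ of trace zero, and put $\psi^E(x):=\psi(\mathrm{Tr}(\delta x))$. For an $\ell$-adic character $\xi$ of $E^\times$ extending $\eta_E$, write $e(\xi):=\epsilon(\xi,\psi^E)$, and let $a(\xi)$ be its conductor exponent. Then $\epsilon(\Ind_E^F\xi)=\lambda_E\,\xi(\delta)^{-1}e(\xi)$, where the Langlands constant satisfies $\lambda_E^4=1$. Decomposing the tensor products gives
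\begin{align}
\epsilon(\pi(E,\tilde\theta),\tilde\chi)&=u\cdot e(\tilde\theta\tilde\chi^{-1})\,e(\tilde\theta^\sigma\tilde\chi^{-1}),\label{eq: toric sign}\\
\epsilon\Big(\bigotimes_{i=1}^3\pi(E,\tilde\theta_i)\Big)&=\prod_{x,y\in\{1,\sigma\}}e(\tilde\theta_1^x\tilde\theta_2^y\tilde\theta_3).\label{eq: triple sign}
\end{align}
The constant $u$ does not depend on $\tilde\chi$, because $\tilde\chi(\delta)^2=\tilde\omega(\delta^2)$. In \eqref{eq: triple sign}, the product of the four values at $\delta$ is $\eta_E(\delta^4)=1$.

\begin{lem}\label{lem: signs}
Let $\xi$ be as above.
\begin{enumerate}
\item If $E=E_0$, then $e(\xi)=\pm(-1)^{a(\xi)}$, with a sign independent of $\xi$.
\item Suppose that $c_E>1$. If $\xi$ does not reduce to $\kappa_E$, then $\alpha\mapsto e(\xi\alpha)$ is constant on $\widehat C$. If it does, then the value at one $\alpha\in\widehat C$ is opposite to all the others.
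\end{enumerate}
\end{lem}

\begin{proof}
Twisting by the unramified quadratic character multiplies $\epsilon(\xi,\psi^E)$ by $(-1)^{a(\xi)+n}$, where $n$ is the conductor exponent of $\psi^E$.

Let $E=E_0$. Then $\xi\zeta$ is trivial on $F^\times$, so $\epsilon(\xi\zeta,\psi^E)=1$ by Fr\"ohlich--Queyrut \cite{FQ73}. This proves (1). If $\xi\zeta\in\widehat C$, exactly one $\xi\alpha$ is unramified and the others have conductor $1$. Otherwise the prime-to-$\ell$ part of $\xi\zeta$ is ramified, and $a(\xi\alpha)$ does not depend on $\alpha$. This proves (2) for $E_0$.

Let $E$ be ramified with $c_E>1$. Then $\ell=2$, $\kappa_E=1$, the integer $n$ is even, and $\widehat C$ is generated by the unramified quadratic character. Since $\xi$ is ramified and trivial on $1+\varpi\mathcal{O}$, its conductor is $1$ or even. It is $1$ exactly when $\xi$ has $2$-power order, which proves (2).
\end{proof}

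\section{From trilinear forms to tori}

\subsection{Kirillov models and the split torus}
Let $N$ be the upper unipotent subgroup of $G$. For an irreducible generic $\pi_i$, let $X_i:=(\pi_i)_N$, with $a\in F^\times$ acting through $\mathrm{diag}(a,1)$. For a principal series $\alpha\times\beta$ its constituents are $\alpha\nu^{1/2}$ and $\beta\nu^{1/2}$. For a non-cuspidal $\St(\chi)$ it is $\chi\nu$. The Kirillov model of $\pi_i$ is a space of functions on $F^\times$ that vanish for large $|a|$. It contains $C_c^\infty(F^\times)$, and $X_i$ is its space of germs at $0$; see \cite{Vig89a}.

\begin{prop}\label{prop: Kirillov}
Let $\pi_1,\pi_2$ be irreducible and generic, and let $\alpha,\beta$ be characters with $\omega_1\omega_2\alpha\beta=1$. Put $\mu:=\alpha^{-1}\nu^{1/2}$ and $b:=\dim\Hom_G(\pi_1\otimes\pi_2\otimes(\alpha\times\beta),\one)$, where $\alpha\times\beta$ may be reducible.
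\begin{enumerate}
\item If $q\equiv1$, then $b=1+\dim\Hom_{F^\times}(X_1\otimes X_2,\mu)$.
\item If $q\not\equiv1$, then $b=1$, provided that $\beta\neq\alpha\nu$ or that one of $\pi_1,\pi_2$ is not a principal series.
\end{enumerate}
\end{prop}

\begin{proof}
By Frobenius reciprocity $b=\dim\Hom_{F^\times}(\mathcal{K},\mu)$, where $\mathcal{K}:=(\pi_1\otimes\pi_2)_N$. In the Kirillov models, $f_1\otimes f_2\mapsto f_1(a)f_2(-a)$ defines an $F^\times$-equivariant map $\rho$ from $\mathcal{K}$ to functions on $F^\times$. The $N$-coinvariants of $C_c^\infty(F^\times)\otimes X_i$ vanish, and $\rho$ identifies those of $C_c^\infty(F^\times)^{\otimes2}$ with $C_c^\infty(F^\times)$. So there is an exact sequence
$$0\longrightarrow C_c^\infty(F^\times)\longrightarrow\mathcal{K}\longrightarrow X_1\otimes X_2\longrightarrow0.$$

Suppose that $q\equiv1$. The $\mu$-equivariant forms on $C_c^\infty(F^\times)$ are the multiples of $f\mapsto\int f\mu^{-1}d^\times a$, where $1+\varpi\mathcal{O}$ has volume $1$. We must show that this form extends to $\mathcal{K}$. Since $\nu=1$, the two characters of an irreducible principal series are distinct, so each $X_i$ is a sum of characters. Thus every $f\in\rho(\mathcal{K})$ is a linear combination of characters near $0$. The integral of any character over $\mathcal{O}^\times$ is $0$ or $q-1$, and hence vanishes in $R$. Therefore $\sum_n\int_{\varpi^n\mathcal{O}^\times}f\mu^{-1}d^\times a$ is a finite sum, and it gives the extension.

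Suppose that $q\not\equiv1$. The kernel of $\rho$ embeds in the kernel of the multiplication of germs on $X_1\otimes X_2$. We claim that $\mu$ is not a constituent of it. Otherwise it contains a $\mu$-eigenvector. This tensor cannot have rank one, since a product of two germs of characters is non-zero. So it has rank two, both $\pi_i$ are principal series, and $X_2\simeq X_1^\vee\otimes\mu$. Taking determinants gives $\mu^2=\omega_1\omega_2\nu^2$, that is $\beta=\alpha\nu$, contrary to our assumption.

We may thus replace $\mathcal{K}$ by $\rho(\mathcal{K})$. The pro-order of $\mathcal{O}^\times$ is prime to $\ell$, and the $\mu|_{\mathcal{O}^\times}$-isotypic part of $\rho(\mathcal{K})$ is a finitely generated module of rank one over the Laurent polynomial ring $R[\varpi^{\mathbf{Z}}]$. It is torsion-free, because its elements vanish for large $|a|$. Hence it is free, and $b=1$.
\end{proof}

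\subsection{Restriction to a non-split torus}
Let $\mathcal{I}\subseteq\Gb$ be the image of the standard Iwahori subgroup. A Sylow $\ell$-subgroup of $\mathcal{I}$ consists of the matrices $\mathrm{diag}(a,1)$ with $a$ a root of unity of $\ell$-power order. A subgroup of $\Gb$ fixing two distinct points of the tree fixes an edge pointwise, so it is conjugate into $\mathcal{I}$. In particular, a non-trivial element of $C_E$, being elliptic, fixes exactly one point $x_E$. This point is also fixed by the normalizer of $T$.

Given a lift of a cuspidal $\pi$, reduction of (F5) gives
\begin{equation}\label{eq: type}
\pi=\ind_K^G\Lambda=\bigoplus_y\Lambda_y,
\end{equation}
where $y$ runs over all vertices or over all midpoints. Each $\Lambda_y$ is an irreducible representation of the stabilizer of $y$, because $\pi$ is irreducible.

The next lemma is the involution argument of Gelfand and Kazhdan \cite{GK75}, which needs no semisimplicity.

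\begin{lem}\label{lem: Gelfand}
Let $B$ be $M_2(F)$ or $D$, let $T\subseteq K\subseteq B^\times$ be a subgroup, and let $\Lambda$ be a finite-dimensional irreducible representation of $K$. Then $\dim\Hom_T(\Lambda,\chi)\leq1$ for every character $\chi$.
\end{lem}

\begin{proof}
Write $B=E\oplus Ej$ with $jx=x^\sigma j$ for $x\in E$. The map $\iota(x+yj):=x-y^\sigma j$ is an anti-involution of $B$. By Hilbert's Theorem 90, $\iota(g)$ is $T$-conjugate to $g$, so $\iota$ preserves $K$.

Let $0\neq\lambda\in\Hom_T(\Lambda,\chi)$. Since $T$ is abelian, there is a $\chi$-eigenvector $v\neq0$ in $\Lambda$, and $\lambda(gv)=\lambda(\iota(g)v)$ for all $g\in K$. For $f\in R[K]$, irreducibility now gives
$$fv=0\iff\lambda(gfv)=0\ \ \forall g\iff\lambda(\iota(f)gv)=0\ \ \forall g\iff\lambda\circ\iota(f)=0.$$
Thus all non-zero $\lambda$ have the same annihilator in $R[K]$. By Schur's lemma they are proportional.
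\end{proof}

\begin{prop}\label{prop: toric sc}
Let $\pi$ be supercuspidal, with a lift $\tilde\pi$. Let $d(\chi)$ be the number of lifts $\tilde\chi$ of $\chi$ that extend $\tilde\omega$ and satisfy $\epsilon(\tilde\pi,\tilde\chi)=1$. Then
$$\pi[\chi]\simeq\mathsf{J}_{d(\chi)},\qquad\pi^D[\chi]\simeq\mathsf{J}_{c_E-d(\chi)}.$$
If $c_E>1$, $\pi=\pi(E,\theta)$ and $\chi\in\{\theta\kappa_E,\theta^\sigma\kappa_E\}$, then $d(\chi)\in\{1,c_E-1\}$. In all other cases $d(\chi)\in\{0,c_E\}$.
\end{prop}

\begin{proof}
The decomposition into generalized eigenspaces lifts to lattices in $\tilde\pi$ and $\tilde\pi^D$. So the two dimensions are as stated, by Theorem \ref{thm: char 0}. In particular $d(\chi)$ does not depend on $\tilde\pi$. We may assume that $c_E>1$.

The module $\pi^D[\chi]$ is cyclic by Lemma \ref{lem: Gelfand}. In \eqref{eq: type}, the group $C$ permutes the points $y\neq x_E$ freely, so their contribution to $\pi[\chi]$ is a free $R[C]$-module. If this contribution is non-zero, it has rank one and is all of $\pi[\chi]$, since $d(\chi)\leq c_E$. Otherwise $\pi[\chi]$ is zero or equals $\Lambda_{x_E}[\chi]$, which is cyclic by Lemma \ref{lem: Gelfand}.

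If $\pi=\pi(E,\theta)$, take $\tilde\pi=\pi(E,\tilde\theta)$. Since $\theta\neq\theta^\sigma$, the assertions on $d(\chi)$ follow from \eqref{eq: toric sign} and Lemma \ref{lem: signs}(2).

Otherwise we show that every $\pi[\chi]$ is free. This is clear if $x_E$ does not occur in \eqref{eq: type}. If it does, then $x_E$ is not a vertex, by (F5). So $E$ is ramified, $\ell=2$, and $\pi$ is induced from $E'^\times U$ for a ramified extension $E'\not\simeq E$. Every involution in $E'^\times U/Z$ is conjugate to the one in $C_{E'}$, and so is not $G$-conjugate to the one in $C_E$. Hence $C_E$ acts freely on $G/E'^\times U$.
\end{proof}

\begin{prop}\label{prop: toric nsc}
If $\pi$ is a principal series, then $\pi[\chi]\simeq\mathsf{J}_{c_E}$ for every $\chi$. The same holds if $\pi$ is special, unless $\chi=\mu\circ\Nr_{E/F}$ with $\pi\simeq\St(\mu)$. In that case $\pi[\chi]\simeq\mathsf{J}_d$ with $d=\max\{c_E-2,0\}$.
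\end{prop}

\begin{proof}
The group $T/Z$ acts simply transitively on $\mathbf{P}^1(F)$, so $(\alpha\times\beta)[\chi]\simeq\mathsf{J}_{c_E}$ for all $\alpha,\beta$. Subquotients of this module are cyclic, so for $\St$ it remains to count dimensions using (F1). If $q\not\equiv-1$, then $c_E=1$ and the trivial character is removed. If $q\equiv-1$, the characters $1$ and $\nu\circ\Nr_{E/F}$ are removed. They coincide when $c_E>1$. When $c_E=1$ they are distinct, and they correspond to $\St\simeq\St(1)\simeq\St(\nu)$.
\end{proof}

\subsection{The cuspidal problem and its reduction}
In this subsection $V=\pi_1\otimes\cdots\otimes\pi_s$, where $s\in\{2,3\}$ and the $\pi_i$ are cuspidal with $\prod\omega_i=1$. We put
$$h(V):=\dim H_1(\Gb,V).$$
For $s=2$, the space $H_1(\Gb,V)$ is dual to $\Ext^1(\pi_1,\pi_2^\vee)$, computed among representations with a fixed central character.

\begin{lem}\label{lem: Iwahori}
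Let $\pi$ be cuspidal, and let $X$ be a representation of $G$ on which $Z$ acts by $\omega^{-1}$. Then $\pi\otimes X$ is projective over $\mathcal{I}$. If $q\not\equiv-1$, then $H_1(\Gb,\pi\otimes X)=0$.
\end{lem}

\begin{proof}
The Kirillov model $C_c^\infty(F^\times)$ of $\pi$ is free over the Sylow $\ell$-subgroup of $\mathcal{I}$, and hence so is $\pi\otimes X$. By Shapiro's lemma $H_1(\Gb,\pi\otimes X)=H_1(K/Z,\Lambda\otimes X)$, and $\Lambda\otimes X$ is a $K$-summand of $\pi\otimes X$. The index of $\mathcal{I}$ in $K/Z$ is $2$ or $q+1$, which is prime to $\ell$ if $q\not\equiv-1$.
\end{proof}

Applying \eqref{eq: type} to each factor, we obtain
\begin{equation}\label{eq: orbits}
V=\bigoplus_{\mathbf{y}}\ind_{\Gb_{\mathbf{y}}}^{\Gb}\left(\Lambda_{1,y_1}\otimes\cdots\otimes\Lambda_{s,y_s}\right),
\end{equation}
where $\mathbf{y}=(y_1,\dots,y_s)$ runs over representatives of the $\Gb$-orbits, and the stabilizers $\Gb_{\mathbf{y}}$ are compact and open. If the $y_i$ are not all equal, then $\Gb_{\mathbf{y}}$ is conjugate into $\mathcal{I}$, and the corresponding summand is projective by Lemma \ref{lem: Iwahori}. So $h(V)=0$ unless all the $\pi_i$ are induced from the same group $K$, in which case
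\begin{equation}\label{eq: diagonal}
H_1(\Gb,V)=H_1(K/Z,\Lambda_1\otimes\cdots\otimes\Lambda_s).
\end{equation}

\begin{prop}\label{prop: comparison}
For every lift $\tilde V$ of $V$ we have $m(\tilde V)\leq m(V)\leq m(\tilde V)+h(V)$.
\end{prop}

\begin{proof}
Choose lattices in the inducing representations over a discrete valuation ring $A$ with residue field $R$ and uniformizer $t$. They give a lattice $L\subseteq\tilde V$ with a decomposition as in \eqref{eq: orbits}. Hence $M:=H_0(\Gb,L)$ is a direct sum of finitely generated $A$-modules. Its rank is $m(\tilde V)$, and $M/tM=H_0(\Gb,V)$. Therefore $m(V)=m(\tilde V)+\dim M[t]$. The sequence $0\to L\to L\to V\to0$ shows that $M[t]$ is a quotient of $H_1(\Gb,V)$.
\end{proof}

\begin{prop}\label{prop: torus bound}
Suppose that $\pi_1$ is supercuspidal and $h(V)\neq0$. Then $\pi_1=\pi(E,\theta_1)$ for some $E$ with $c_E>1$, and
$$h(V)\leq\dim H_1(T/Z,V)_w.$$
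Here $T=E^\times$, and the subscript denotes coinvariants under the non-trivial element $w$ of the Weyl group of $T$.
\end{prop}

\begin{proof}
We are in the situation of \eqref{eq: diagonal}, and $q\equiv-1$ by Lemma \ref{lem: Iwahori}. We work modulo an open normal pro-$p$ subgroup of $K$ acting trivially on all the $\Lambda_i$. We claim that $\pi_1=\pi(E,\theta_1)$ for some $E$ with $c_E>1$, such that $T\subseteq K$ and $\Lambda_1$ is relatively $T$-projective.

Suppose that $\ell$ is odd. Then $K$ is the stabilizer of a vertex, since otherwise $\mathcal{I}$ would have index $2$ in $K/Z$ and \eqref{eq: diagonal} would vanish. We take $E=E_0$, for which $T/Z$ contains a Sylow $\ell$-subgroup of $K/Z$.

Suppose that $\ell=2$, and use (F5). If $\Lambda_1$ is induced from $E^\times U$, the claim holds because $U$ is pro-$p$. Otherwise $\Lambda_1$ is, up to a twist, inflated from a supercuspidal representation of $\GL_2(k)$. The block of this representation is labelled by a regular elliptic element of odd order. Its defect group is the Sylow $2$-subgroup of the non-split torus \cite{Bro86}, which proves the claim.

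It follows that $\Lambda:=\bigotimes\Lambda_i$ is relatively $T$-projective. So the corestriction $H_1(T/Z,\Lambda)\to H_1(K/Z,\Lambda)$ is surjective. It factors through the $w$-coinvariants, because the normalizer of $T$ lies in $K$. Finally, $\Lambda$ is a $K$-summand of $V$.
\end{proof}

\begin{prop}\label{prop: h bound}
Suppose that every $\pi_i$ is supercuspidal. Then $h(V)\leq1$. Moreover $h(V)=0$ unless one can write $\pi_i=\pi(E,\theta_i)$ with $c_E>1$ and $\theta_1\cdots\theta_s=\kappa_E^s$.
\end{prop}

\begin{proof}
Assume that $h(V)\neq0$, and let $E$ be as in Proposition \ref{prop: torus bound}. We have
$$H_1(T/Z,V)=\bigoplus_{\chi_1\cdots\chi_s=1}H_1\left(C,\pi_1[\chi_1]\otimes\cdots\otimes\pi_s[\chi_s]\right),$$
and a term vanishes as soon as one factor is projective. By Proposition \ref{prop: toric sc}, a non-zero term requires $\pi_i=\pi(E,\theta_i)$ and $\chi_i=\theta_i\kappa_E$ for a suitable choice of each $\theta_i$. This gives the second assertion.

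In such a term every factor is $R$ or its syzygy $\mathsf{J}_{c_E-1}$. The tensor product is then a syzygy of $R$ up to free summands. Since $C$ is cyclic, the term has dimension one.

Any other contributing tuple is obtained by conjugating some of the $\chi_i$. Since $\chi_i\neq\chi_i^\sigma$, conjugating exactly one of them destroys the relation $\prod\chi_i=1$, and so does conjugating all but one. As $s\leq3$, only $(\chi_i)_i$ and $(\chi_i^\sigma)_i$ contribute. The element $w$ exchanges these two terms, so $h(V)\leq1$.
\end{proof}

\section{Computing the multiplicities}

\subsection{Case-by-case analysis}
Let $\Pi$ be as in Theorem \ref{thm: intro A}. We have $m^D(\Pi)\leq1$ by \cite[Corollary 5.6]{Zha}. If $\pi_3$ is special, its transfers are characters. By Schur's lemma and (F3), we then have $m^D(\Pi)=1$ exactly when $\Pi$ has the form \eqref{eq: star}. In computing $m(\Pi)$ we may move a twist from $\pi_3$ to $\pi_2$, and so assume that a special $\pi_3$ equals $\St$. We write $W:=\pi_1\otimes\pi_2$.

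\subsubsection{At least one principal-series representation}

\begin{prop}\label{prop: ps}
Suppose that $\pi_3=\alpha\times\beta$ is a principal series. Then $m(\Pi)=2$ under the conditions of Theorem \emph{\ref{thm: intro A}(1)}, and $m(\Pi)=1$ otherwise.
\end{prop}

\begin{proof}
If $q\not\equiv1$, this is Proposition \ref{prop: Kirillov}(2). Let $q\equiv1$. Then $m(\Pi)-1$ is the multiplicity of $\mu=\alpha^{-1}\nu^{1/2}$ in $X_1\otimes X_2$. Each $X_i$ is multiplicity free. So if $\mu$ occurred twice, both $X_i$ would have dimension two and $\mu^2=\omega_1\omega_2$. This would give $\alpha=\beta$, contradicting the irreducibility of $\pi_3$.

The character $\mu$ occurs exactly when $\pi_1,\pi_2$ are not cuspidal and $\alpha_1\alpha_2\alpha=\nu^{1/2}$ for some $\alpha_1,\alpha_2$ in their supports. Since $\omega_1\omega_2\alpha\beta=1$, the same condition with $\beta$ in place of $\alpha$ is equivalent to this one.
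\end{proof}

From now on no $\pi_i$ is a principal series.

\subsubsection{A non-cuspidal special representation}

\begin{prop}\label{prop: St}
Suppose that $q\not\equiv-1$ and $\pi_3=\St$. If $\Pi$ is not of the form \eqref{eq: star}, then $m(\Pi)=1$. If it is, then $m(\Pi)=1$ when $\tau$ is special and $q\equiv1$, and $m(\Pi)=0$ otherwise.
\end{prop}

\begin{proof}
Put $b:=\dim H_0(\Gb,W\otimes I)$. By Proposition \ref{prop: Kirillov}, we have $b=2$ if $q\equiv1$ and $\pi_2\simeq\pi_1^\vee$ is special, and $b=1$ otherwise. Consider the exact sequence
$$H_1(\Gb,W\otimes\St)\longrightarrow H_0(\Gb,W)\longrightarrow H_0(\Gb,W\otimes I)\longrightarrow H_0(\Gb,W\otimes\St)\longrightarrow0.$$
If $\pi_2\not\simeq\pi_1^\vee$, the second term vanishes and $m(\Pi)=1$. Otherwise the second term has dimension one, and it suffices to show that the middle map is injective, so that $m(\Pi)=b-1$.

For supercuspidal $\tau$ this follows from Lemma \ref{lem: Iwahori}, and for $q\equiv1$ it follows from $I=\one\oplus\St$. In the remaining case $q\not\equiv\pm1$ and $W\simeq\St\otimes\St$. Let $\langle\ ,\ \rangle$ be a non-zero invariant pairing on $\St$, pulled back to $I$. It is non-degenerate on the line of $\mathcal{I}$-fixed vectors of $\St$, and is therefore symmetric. Using the pointwise product on $I$, put
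$$\lambda(f_1,f_2,f_3):=\langle f_1f_3,f_2\rangle+\langle f_2f_3,f_1\rangle-\langle f_1f_2,f_3\rangle.$$
This vanishes when $f_1$ or $f_2$ is constant, so it is an invariant form on $W\otimes I$. Its restriction to $W\otimes\one$ is $2\langle\ ,\ \rangle$, which is non-zero because $\ell$ is odd.
\end{proof}

\subsubsection{A cuspidal special representation}

\begin{lem}\label{lem: self ext}
Suppose that $q\equiv-1$. Then $h(\St\otimes\St)=0$ if $c\leq3$, and $h(\St\otimes\St)=1$ if $c\geq4$.
\end{lem}

\begin{proof}
By \eqref{eq: lift of St}, $\St$ is induced from the $(q-1)$-dimensional constituent $\Lambda$ of the permutation representation of $\PGL_2(k)$ on $\mathbf{P}^1(k)$. By \eqref{eq: diagonal}, we must compute $\Ext^1_{\PGL_2(k)}(\Lambda,\Lambda)$, and this group is known.

For odd $\ell$, the Brauer tree of the principal block is a line with edges $\one$ and $\Lambda$. The outer vertex of the edge $\Lambda$ is exceptional of multiplicity $(c-1)/2$ \cite{FS84}. So the group has dimension one if $c\geq5$, and vanishes if $c=3$.

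For $\ell=2$, the restriction of $\Lambda$ to $\PSL_2(k)$ is a sum $\Lambda_+\oplus\Lambda_-$ of two simple modules, and $\Lambda$ is induced from $\Lambda_+$. By \cite{Erd77}, $\Lambda_+$ has no self-extensions, while $\Ext^1_{\PSL_2(k)}(\Lambda_+,\Lambda_-)$ has dimension one if $4\mid q+1$ and vanishes otherwise. We conclude by Shapiro's lemma.
\end{proof}

\begin{prop}\label{prop: Sp}
Suppose that $q\equiv-1$ and $\pi_3=\St$. If $\Pi$ is not of the form \eqref{eq: star}, then $m(\Pi)=1$. If it is, then $m(\Pi)=1$ in the following two cases, and $m(\Pi)=0$ otherwise\emph{:}
\begin{enumerate}
\item $\tau=\pi(E_0,\theta)$ is supercuspidal and $c\geq3$\emph{;}
\item $\tau$ is special and $c\geq4$.
\end{enumerate}
\end{prop}

\begin{proof}
All three representations are cuspidal. We omit $\Gb$ from the notation and put $\overline I:=I/\one$. By Proposition \ref{prop: Kirillov}, $H_0(W\otimes I)$ has dimension one. From (F1) we get exact sequences
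\begin{gather*}
H_0(W)\longrightarrow H_0(W\otimes I)\longrightarrow H_0(W\otimes\overline I)\longrightarrow0,\\
H_1(W\nu)\longrightarrow H_0(W\otimes\St)\longrightarrow H_0(W\otimes\overline I)\longrightarrow H_0(W\nu)\longrightarrow0.
\end{gather*}
If $\Pi$ is not of the form \eqref{eq: star}, then $\pi_2$ is neither $\pi_1^\vee$ nor $\pi_1^\vee\nu$. Thus $H_0(W)=H_0(W\nu)=0$, and $H_1(W\nu)=0$ by (F4). This gives $m(\Pi)=1$.

Now let $\Pi$ be of the form \eqref{eq: star}. Since $\St\simeq\St(\nu)$, we may arrange that $W\nu=\tau\otimes\tau^\vee$. The surjection onto $H_0(W\nu)$ is then bijective, and
\begin{equation}\label{eq: m le h}
m(\Pi)\leq h(\tau\otimes\tau^\vee)\leq1
\end{equation}
by Proposition \ref{prop: h bound} and Lemma \ref{lem: self ext}. As a representation of $G$ we have $\Pi\simeq\tau\otimes\tau^\vee\otimes\St$, and we may take $\tau=\St$ if $\tau$ is special. By \eqref{eq: triple sign} and Lemma \ref{lem: signs}(1), a lift $\bigotimes\pi(E_0,\tilde\theta_i)$ has root number $(-1)^n$, where $n$ is the sum of the conductors of the four characters $\tilde\theta_1^x\tilde\theta_2^y\tilde\theta_3$.

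When $\tau=\pi(E_0,\theta)$ is supercuspidal, we choose a lift $\tilde\theta$ and put $\gamma:=\tilde\theta/\tilde\theta^\sigma$. The reduction of $\gamma$ is ramified, so twisting $\gamma$ by a character of $\ell$-power order does not change its conductor.

\smallskip
\noindent\textit{Case} 1: $\tau=\pi(E_0,\theta)$ is supercuspidal and $c\geq3$. Let $\beta$ generate $\widehat C$, so that $\beta^\sigma=\beta^{-1}\neq\beta$. Take $(\tilde\theta_1,\tilde\theta_2,\tilde\theta_3)=(\tilde\theta,\tilde\theta^{-1},\zeta\beta)$. The four characters are $\zeta\beta$, $\zeta\beta$, $\zeta\beta\gamma$ and $\zeta\beta\gamma^{-1}$. So $n=2+2a(\gamma)$ is even, and $m(\Pi)=1$ by Proposition \ref{prop: comparison} and \eqref{eq: m le h}.

\smallskip
\noindent\textit{Case} 2: $\tau=\St$. If $c\leq3$, then $m(\Pi)=0$ by \eqref{eq: m le h} and Lemma \ref{lem: self ext}. If $c\geq4$, take every $\tilde\theta_i$ equal to $\zeta\beta$, with $\beta$ generating $\widehat C$. The four characters $\zeta\beta^3$, $\zeta\beta$, $\zeta\beta$ and $\zeta\beta^{-1}$ all have conductor one. So $n=4$ and $m(\Pi)=1$.

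\smallskip
\noindent\textit{Case} 3: $\tau$ is supercuspidal, and we are not in Case 1. If $\ell$ is odd, then $c\geq3$, so the parameter of $\tau$ is not induced from $E_0$. Hence $m(\Pi)=0$ by \eqref{eq: m le h} and Proposition \ref{prop: h bound}.

Let $\ell=2$. Any $E$ from which the parameter of $\tau$ is induced has $c_E=2$. For such $E$, the representation $\St$ is projective over $T/Z$ by Proposition \ref{prop: toric nsc}. Hence $h(\Pi)=0$ by Proposition \ref{prop: torus bound}. By Proposition \ref{prop: comparison}, it remains to find one lift with $m(\tilde\Pi)=0$. Choose a character $\beta$ of $E_0^\times$ of $2$-power order with $\beta\neq\beta^\sigma$, and put $\tilde\pi_3:=\pi(E_0,\zeta\beta)$.

If $\tau=\pi(E_0,\theta)$, take $(\tilde\theta_1,\tilde\theta_2)=(\tilde\theta,\tilde\theta^{-1}\beta^{-1})$. The four characters are $\zeta$, $\zeta\beta/\beta^\sigma$, $\zeta\gamma\beta/\beta^\sigma$ and $\zeta\gamma^{-1}$. So $n=1+2a(\gamma)$ is odd, as required.

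Otherwise, complete $\tilde\pi_3$ to any lift $\tilde\Pi$. The level zero representation $\tilde\pi_3^D$ is induced from a character $\beta'$ of $D^0:=F^\times\mathcal{O}_D^\times$ of $2$-power order \cite[Chapter 13]{BH06}. The group $C_{E_0}$ is a Sylow $2$-subgroup of $D^0/Z$, and every $\tau^D[\chi]$ is free over it by Proposition \ref{prop: toric sc}. So $\tau^D\otimes(\tau^D)^\vee$ is projective over $D^0/Z$, and the dimension of its coinvariants can be computed on any lift. This gives
$$m^D(\tilde\Pi)=\dim\Hom_{D^0}(\tilde\pi_1^D\otimes\tilde\pi_2^D\otimes\beta',\one)=\dim\End_{D^0}(\tau^D)\geq1.$$
Thus $m(\tilde\Pi)=0$ by Theorem \ref{thm: char 0}.
\end{proof}

\subsubsection{Three supercuspidal representations}

\begin{prop}\label{prop: sc}
Suppose that every $\pi_i$ is supercuspidal. Under condition \emph{(a)} of Theorem \emph{\ref{thm: intro A}}, the triple $\Pi$ has lifts of both root numbers and $m(\Pi)=m^D(\Pi)=1$. Otherwise all lifts $\tilde\Pi$ have the same root number, and $m(\Pi)=m(\tilde\Pi)$ and $m^D(\Pi)=m^D(\tilde\Pi)$.
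\end{prop}

\begin{proof}
We first show that $m^D(\Pi)=1$ if and only if some lift has $m^D(\tilde\Pi)=1$. An invariant form on the finite-dimensional representation $\bigotimes\tilde\pi_i^D$ can be scaled to have non-zero reduction, which gives one direction. Conversely, suppose that $m^D(\Pi)=1$, and choose lifts $\tilde\pi_1,\tilde\pi_2$. Then $(\pi_3^D)^\vee$ occurs in the reduction of some irreducible summand $\tilde\rho$ of $\tilde\pi_1^D\otimes\tilde\pi_2^D$. By (F3), $\tilde\rho^\vee=\tilde\pi_3^D$ for a lift $\tilde\pi_3$ of $\pi_3$.

If (a) fails, then $h(\Pi)=0$ by Proposition \ref{prop: h bound}. So $m(\Pi)=m(\tilde\Pi)$ for every lift, by Proposition \ref{prop: comparison}. The remaining assertions follow from Theorem \ref{thm: char 0} and the first paragraph.

If (a) holds, choose lifts $\tilde\theta_i$ whose product extends $\eta_E$. As in the proof of Proposition \ref{prop: h bound}, exactly one of the four characters $\theta_1^x\theta_2^y\theta_3$ equals $\kappa_E$. By \eqref{eq: triple sign} and Lemma \ref{lem: signs}(2), twisting $\tilde\theta_3$ by $\widehat C$ produces both root numbers. A lift of sign $1$ gives $m(\Pi)\geq1$. A lift of sign $-1$ gives $m^D(\Pi)=1$, and also $m(\Pi)\leq h(\Pi)\leq1$ by Propositions \ref{prop: comparison} and \ref{prop: h bound}.
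\end{proof}

\subsection{The main results}

\begin{proof}[Proof of Theorem \ref{thm: intro A}]
The bound $m^D(\Pi)\leq1$ and part (3) were obtained at the beginning of this section. If some $\pi_i$ is a principal series, then $m^D(\Pi)=0$ and Proposition \ref{prop: ps} applies. If none is, but some $\pi_i$ is special, then Propositions \ref{prop: St} and \ref{prop: Sp} apply. They show that $m(\Pi)=1$ when $m^D(\Pi)=0$. When $m^D(\Pi)=1$, they show that $m(\Pi)=1$ in cases (b) and (c), and that $m(\Pi)=0$ otherwise. The remaining triples are covered by Proposition \ref{prop: sc}, which gives case (a) and part (4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: intro B}]
The coinvariants of $\mathsf{J}_d$ have dimension one for $d>0$. For supercuspidal $\pi$, Proposition \ref{prop: toric sc} therefore shows that $m(\pi,\chi)=1$ exactly when $d(\chi)>0$, that $m^D(\pi,\chi)=1$ exactly when $d(\chi)<c_E$, and that both hold exactly in case (a). For any other $\pi$, we have $m^D(\pi,\chi)=1$ exactly when $\pi\simeq\St(\mu)$ and $\chi=\mu\circ\Nr_{E/F}$ for some $\mu$. The result then follows from Proposition \ref{prop: toric nsc}.
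\end{proof}

\begin{rem}
The identity \eqref{eq: dichotomy} holds for all generic $\Fl$-triples if and only if $\ell\nmid q^2-1$. Indeed, every exception in Theorem \ref{thm: intro A} requires $\ell\mid q^2-1$. If $\ell$ is odd and divides $q-1$, then $\St\otimes\St\otimes\St$ is an exception. If $\ell\mid q+1$, choose characters $\theta_1,\theta_2$ of $E_0^\times$ such that none of $\theta_1,\theta_2,\theta_1\theta_2$ is fixed by $\sigma$, and put $\theta_3:=\kappa_{E_0}(\theta_1\theta_2)^{-1}$. The resulting triple satisfies (a).
\end{rem}

\end{document}
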